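\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\K}{\mathbb K}
\newcommand{\Ks}{{\mathbb K_s}}
\newcommand{\Kb}{{\overline{\mathbb K}}}
\newcommand{\LL}{\mathbb L}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\bt}{\boxtimes}
\renewcommand{\Vec}{\mathrm{Vec}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\BrPic}{\mathcal Br\mathcal Pic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
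\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repA}{Theorem \ref{thm:sequence}}
\newtheorem*{repB}{Theorem \ref{thm:formula}}
\newtheorem*{repC}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{What Brauer-Picard misses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a field $\K$, a braided autoequivalence of the center of a fusion category comes from an invertible bimodule exactly when an obstruction in $H^3(\K;\mathbb G_m)$ vanishes. We determine which subgroups of $H^3(\K;\mathbb G_m)$ occur as the group of all obstructions of a separable fusion category. Every finite subgroup occurs, and away from the prime $2$ the groups that occur are the kernels of pullback to finite gerbes. We also give a formula for the obstruction, and we extend Sanford's exact sequence by one term and to tensor categories that are not semisimple.
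\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An invertible bimodule over a fusion category $\C$ induces a braided autoequivalence of the Drinfeld center $\Z=\Z(\C)$. Over an algebraically closed field, Etingof, Nikshych, and Ostrik \cite{ENO2} proved that the resulting map $\Phi:\mathrm{BrPic}(\C)\to\aut_{br}(\Z)$ is an isomorphism. The version for finite tensor categories was stated by Davydov and Nikshych \cite{DN}, and a complete proof was recently given by Shimizu and Yadav \cite{SY}.

Now let $\K$ be any field. Call $\C$ \emph{admissible} if it is a 2-separable fusion category with $\Omega\Z:=\End_\Z(\mathbf 1)=\K$. For such $\C$, Sanford \cite{Sa} placed $\Phi$ in a six-term exact sequence, which ends in a map
\[\T=\T_\C:\aut_{br}(\Z)\longrightarrow H^3(\K):=H^3(\K;\mathbb G_m).\]
The cokernel of $\Phi$ is therefore $\im\T$. This group is left undetermined in \cite{Sa}, which asks whether it can ever be nonzero and how $\T$ might be computed. Our main result describes all the groups that $\im\T$ can be.

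We begin by removing semisimplicity from the exact sequence and continuing it to the right. Let $\mathfrak M(\C)$ be the pointed set of Morita classes of multitensor categories whose center is braided equivalent to $\Z$.

\begin{repA}
Let $\C$ be a finite tensor category over $\K$, in the sense of Section \ref{sec:prelim}, with $\Omega\Z=\K$. There is a homotopy fiber sequence $\BrPic(\Vec_\K)\to\BrPic(\C)\to\mathcal Aut_{br}(\Z)$, and an exact sequence
\begin{multline*}
1\to\Inv(\Z)\to\aut_\otimes(\Id_\Z)\to\mathrm{Br}(\K)\to\mathrm{BrPic}(\C)\\
\xrightarrow{\Phi}\aut_{br}(\Z)\xrightarrow{\T}H^3(\K)\to\mathfrak M(\C)\to *.
\end{multline*}
Moreover, $\mathfrak M(\C)\cong H^3(\K)/\im\T$.
\end{repA}

Remark \ref{rem:noncentral} removes the hypothesis $\Omega\Z=\K$ as well.

Next we compute $\T$. Let $A$ be the Galois module of invertible objects of $\Z$ over the separable closure $\Ks$. A class $a\in H^1(\K;A)$ twists the identity functor into an autoequivalence $F_a$. If $a$ is represented by objects $U_\sigma$, then the failure of isomorphisms $U_\sigma\otimes{}^\sigma U_\rho\cong U_{\sigma\rho}$ to be associative is a class $\tau(a)\in H^3(\K)$.

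\begin{repB}
We have $\T(F_a)=\tau(a)$. If $\C$ is admissible, then $\im\tau$ is a subgroup of finite index in $\im\T$.
\end{repB}

For example, there is a fusion category over $\mathbb C(x,y,z)$ with two simple objects for which the cokernel of $\Phi$ is uncountable (Example \ref{eg:rank2}).

To describe $\im\T$ exactly, we need two analogues of the relative Brauer group. Let $\Gamma=\mathrm{Gal}(\Ks/\K)$. A \emph{finite gerbe} is an extension of profinite groups $1\to G\to E\to\Gamma\to1$, where $G$ is finite of order invertible in $\K$. We set
\[S(E):=\ker\big(H^3(\Gamma;\Ks^\times)\to H^3(E;\Ks^\times)\big).\]
A fusion category is \emph{geometrically pointed} if over $\Ks$ it becomes a pointed fusion category whose group has order invertible in $\K$. If $\cP$ is geometrically pointed and braided, then $S(\cP)$ denotes the group of classes in $H^3(\K)$ that become Morita trivial relative to $\cP$ (Definition \ref{def:SP}).

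\begin{repC}
Let $\K$ be any field, and consider the following conditions on a subgroup $S\subseteq H^3(\K)$.
\begin{enumerate}
\item $S=\im\T_\C$ for some admissible $\C$.
\item $S$ contains $S(\cP)$ with finite index, for some geometrically pointed braided category $\cP$.
\item $S=S(E)$ for some finite gerbe $E$.
\end{enumerate}
Then $(3)\Rightarrow(1)\Leftrightarrow(2)$. If $S$ has no $2$-torsion, then all three conditions are equivalent. Every finite subgroup satisfies all three.
\end{repC}

In particular, every finite subgroup of $H^3(\K)$ is exactly the cokernel of $\Phi$ for some $\C$, and the proof provides a symmetric one. Most of the work lies in upper bounds. After building a category with a prescribed obstruction, we must show that none of its other autoequivalences contribute anything new. Sections \ref{sec:gerbes}, \ref{sec:one} and \ref{sec:image} do this for gerbes, for one additional class, and for $S(\cP)$, respectively.

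The argument of Section \ref{sec:sequence} adapts the folding trick of \cite{KZ,Sa}, and we use the description of $H^3(\K)$ by Sanford and Snyder \cite{SS} throughout. Relatives of $S(E)$ for varieties are studied in \cite{STZ} under the name of higher Amitsur groups. Other borrowed ideas are credited where they appear.

\section{Preliminaries}\label{sec:prelim}

Let $p$ be the characteristic of $\K$; the phrase `prime to $p$' is vacuous when $p=0$. The symbol $\LL$ denotes a sufficiently large finite Galois extension of $\K$, and $Q$ denotes its Galois group. The group $H^3(\K)$ is torsion. It has no $p$-torsion, because $\Gamma$ has strict $p$-cohomological dimension at most $2$ \cite[I.3.2, II.2.2]{Se}.

Categories are finite and $\K$-linear, and functors are right exact. A subscript denotes extension of scalars. A \emph{multitensor category} is a finite rigid monoidal category that remains rigid over $\Kb$. It is a \emph{tensor category} if its unit is simple. Rigidity over $\Kb$ is automatic if $\K$ is perfect, or if $\C$ is multifusion in the sense of \cite{Sa}, since then every object of $\C_\Kb$ is a summand of an object of $\C$. It also holds for the modules over any finite dimensional Hopf algebra.

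We call $\C$ \emph{central} if $\Omega\Z(\C)=\K$. In that case $\C_\Kb$ is indecomposable, hence Morita equivalent to a tensor category. An admissible category is the same thing as a central tensor category for which $\C_\Kb$ and $\Z_\Kb$ are semisimple. We write $\sim$ for Morita equivalence.

Finite module categories over a multitensor category are categories of modules over internal algebras. Their relative products and functor categories are categories of internal bimodules \cite[\S2]{KZ}. These constructions, and the center, thus commute with extension of scalars. Whether a functor is an equivalence, or a bimodule is invertible, can be tested over $\Kb$.

An invertible $\C$-$\D$ bimodule $\M$ \emph{induces} the braided equivalence $\Phi(\M):\Z(\D)\to\Z(\C)$ characterized by a monoidal isomorphism of bimodule functors $\Phi(\M)(X)\triangleright-\cong-\triangleleft X$. We use the following two results.

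\begin{theorem}[\cite{SY,KZ}]\label{thm:closed}
Let $\C$ and $\D$ be indecomposable multitensor categories over an algebraically closed field, and let $F:\Z(\D)\to\Z(\C)$ be a braided equivalence. Then $F$ is induced by an invertible bimodule $\M$. The action functor $\C\bt_{\Z(\D)}\D^{mp}\to\End(\M)$ is an equivalence.
\end{theorem}

The first assertion is the second main theorem of \cite{SY}. The other is the case $\End_{\C^{mp}}(\C)\bt_{\Z(\C)}\End_\C(\M)\simeq\End(\M)$ of \cite[Thm.~3.1.7]{KZ}.

For $\omega\in Z^3(Q;\LL^\times)$, let $\V_\omega=\Vec_\LL^\omega(Q)$. This category has one invertible simple object $e_\sigma$ for each $\sigma\in Q$, with $\End(e_\sigma)=\LL$. Conjugation by $e_\sigma$ acts on scalars by $\sigma$, and the associator is $\omega$.

\begin{theorem}[{\cite[Thm.~5.9]{SS}}]\label{thm:SS}
The assignment $\omega\mapsto\V_\omega$ identifies $H^3(\K)$ with the group of Morita classes of invertible multifusion categories over $\K$.
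\end{theorem}

We write $[\V]\in H^3(\K)$ for the class of such a category. Its center is $\Vec_\K$, so $\Z(\D\bt\V)=\Z(\D)$.

\begin{lemma}\label{lem:End}
A nonzero finite category $\M$ is an invertible $\End(\M)$-$\Vec_\K$ bimodule.
\end{lemma}

\begin{proof}
Write $\M=\Lambda\text{-mod}$ and $\M^\vee=\Fun(\M,\Vec_\K)$. Then $\M\bt\M^\vee\simeq\End(\M)$. Consequently the evaluation $\M^\vee\bt_{\End(\M)}\M\to\Vec_\K$ becomes an equivalence after applying $\M\bt-$, that is, after passing to $\Lambda$-module objects. This operation reflects equivalences, because $\Hom_\Lambda(\Lambda\otimes X,\Lambda\otimes Y)=\Lambda\otimes\Hom(X,Y)$ and $X$ is a summand of $\Lambda\otimes X$.
\end{proof}

\section{The exact sequence without semisimplicity}\label{sec:sequence}

When $\C$ is not semisimple, the folded category $\C\bt_\Z\C^{mp}$ is not multifusion, so Theorem \ref{thm:SS} does not apply to it directly. The next lemma deals with this.

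\begin{lemma}\label{lem:forms}
Let $\mathcal A$ be a finite monoidal category with $\mathcal A_\Kb\simeq\End(\M_0)$ and $\M_0\ne0$. Then $\mathcal A$ is Morita equivalent to an invertible multifusion category.
\end{lemma}

\begin{proof}
We first show that the module $\M_0$ is defined over a separable extension. This is clear if $\K$ is perfect. In general, write $\M_0=\Lambda\text{-mod}$, so that $\mathcal A_\Kb$ is the category of $\Lambda$-bimodules. By faithfully flat descent, $\M_0$ is the category of right comodules in $\mathcal A_\Kb$ over the coalgebra $\Lambda\otimes\Lambda$, with coproduct $x\otimes y\mapsto x\otimes1\otimes y$. Indecomposable projectives over $\Ks$ stay indecomposable over $\Kb$, so $\Lambda\otimes\Lambda\cong Y_\Kb$ for some $Y\in\mathcal A_\Ks$.

Coalgebra structures on $Y$ form an affine $\Ks$-scheme of finite type, on which $\aut(Y)$ acts. At the $\Kb$-point above, the deformation complex $\Hom(Y_\Kb,Y_\Kb^{\otimes n})=\Lambda^{\otimes(n+1)}$ is the Amitsur complex of $\Lambda$, which is exact in positive degrees. Hence the orbit map is surjective on tangent spaces, and the orbit is open and smooth. It therefore contains a $\Ks$-point. The comodules over the corresponding coalgebra form an $\mathcal A_\LL$-module $\M$ with $\M_\Kb\simeq\M_0$. It follows that $\mathcal A_\LL\simeq\End_\LL(\M)$.

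By Lemma \ref{lem:End}, each Galois conjugate of $\M$ differs from $\M$ by a class in $\mathrm{Br}(\LL)$. Enlarge $\LL$ to split these classes. Then $\M$ has a $\sigma$-semilinear $\mathcal A$-module autoequivalence $u_\sigma$ for every $\sigma\in Q$. The idempotents of $\LL\otimes_\K\LL$ split any $\K$-linear endofunctor into semilinear ones, so
\[\End_{\mathcal A}(\M)=\textstyle\bigoplus_\sigma\Vec_\LL\cdot u_\sigma\simeq\V_\omega\]
for some $\omega$. After extending scalars from $\K$ to $\LL$, the $\mathcal A$-$\V_\omega^{mp}$ bimodule $\M$ becomes $\M^{\oplus|Q|}$, as a bimodule over $\End_\LL(\M)$ and matrices over $\Vec_\LL$. It is therefore invertible.
\end{proof}

\begin{proposition}\label{prop:T}
Let $\C$ and $\D$ be central, and let $F:\Z(\D)\to\Z(\C)$ be a braided equivalence. There is a class $\T(F)\in H^3(\K)$ with the following property. For $\V$ invertible multifusion, $F$ is induced by an invertible $\C$-$(\D\bt\V)$ bimodule if and only if $[\V]=\T(F)$.
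\end{proposition}

\begin{proof}
Use $F$ to form $\mathcal A_F=\C\bt_{\Z(\D)}\D^{mp}$. By Theorem \ref{thm:closed}, $(\mathcal A_F)_\Kb\simeq\End(\M_0)$ for an invertible $\C_\Kb$-$\D_\Kb$ bimodule $\M_0$. Let $\T(F)$ be the Morita class supplied by Lemma \ref{lem:forms}.

By the universal property of the relative product, an $\mathcal A_F$-$\V$ bimodule $\N$ is a $\C$-$(\D\bt\V)$ bimodule together with a monoidal isomorphism of bimodule functors $F(X)\triangleright-\cong-\triangleleft X$. It remains to show that $\N$ is invertible in one sense exactly when it is invertible in the other.

We may work over $\Kb$, where $\V\sim\Vec$, and so we may take $\V=\Vec$. Lemma \ref{lem:End} gives $\N\simeq\M_0\bt\mathcal W$ for some $\mathcal W$. The commutant of $\mathcal A_F$ on $\N$ is $\End(\mathcal W)$, and the commutant of $\C$ is $\D^{mp}\bt\End(\mathcal W)$. Both kinds of invertibility thus amount to $\mathcal W\simeq\Vec$.
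\end{proof}

For admissible $\C=\D$, this is the map $\T$ of \cite{Sa}, up to sign.

\begin{theorem}\label{thm:sequence}
For a central tensor category $\C$, there is a homotopy fiber sequence $\BrPic(\Vec_\K)\to\BrPic(\C)\to\mathcal Aut_{br}(\Z)$, and an exact sequence
\begin{multline*}
1\to\Inv(\Z)\to\aut_\otimes(\Id_\Z)\to\mathrm{Br}(\K)\to\mathrm{BrPic}(\C)\\
\xrightarrow{\Phi}\aut_{br}(\Z)\xrightarrow{\T}H^3(\K)\to\mathfrak M(\C)\to *.
\end{multline*}
Moreover, $\mathfrak M(\C)\cong H^3(\K)/\im\T$.
\end{theorem}

\begin{proof}
The previous proof identifies the homotopy fiber of $\Phi$ with the 2-groupoid of invertible $\mathcal A_{\Id}$-$\Vec_\K$ bimodules. The action $\mathcal A_\Id\to\End(\C)$ is an equivalence, since it is one over $\Kb$. By Lemma \ref{lem:End}, the monoidal functor $\mathcal W\mapsto\C\bt\mathcal W$ identifies $\BrPic(\Vec_\K)$ with the fiber. This 2-groupoid has $\pi_0=\mathrm{Br}(\K)$ and $\pi_1=0$, which gives the sequence as far as $\aut_{br}(\Z)$.

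Composing bimodules in Proposition \ref{prop:T} shows that $\T$ is a homomorphism. Taking $\V=\Vec_\K$ shows that $\ker\T=\im\Phi$. The same proposition shows that $H^3(\K)$ acts transitively on $\mathfrak M(\C)$, and that the stabilizer of $\C$ is
\begin{equation}\label{eq:stab}
\im\T_\C=\{\omega\in H^3(\K):\C\bt\V_\omega\sim\C\}.
\end{equation}
The last map of the sequence is $\omega\mapsto\C\bt\V_{-\omega}$.
\end{proof}

By \eqref{eq:stab}, the group $\im\T_\C$ is a Morita invariant of $\C$.

\begin{remark}
The proof gives a cocycle for every $F$. Choose an invertible $\C_\LL$-bimodule $\M$ with an isomorphism $\Phi(\M)\cong F_\LL$, and semilinear bimodule equivalences $u_\sigma$ compatible with this isomorphism. Then $-\T(F)$ is the associator of any choice of isomorphisms $u_\sigma u_\rho\cong u_{\sigma\rho}$.
\end{remark}

\begin{remark}\label{rem:noncentral}
Let $\C$ be any tensor category over a field $k$, and put $\K=\Omega\Z$. Then $\C$ is central over $\K$. A $k$-linear $F\in\aut_{br}(\Z)$ restricts to some $g\in\aut(\K/k)$. It is thus a $\K$-linear equivalence $\Z(\C^g)\to\Z(\C)$, where $\C^g$ is $\C$ with its scalars twisted by $g$. Any bimodule inducing $F$ is a $\K$-linear $\C$-$\C^g$ bimodule, so Proposition \ref{prop:T} applies. Both sequences therefore hold for the $k$-linear groups, with the Galois cohomology still taken over $\K$. The map $\T$ is now a crossed homomorphism, and exactness at $H^3(\K)$ is exactness of pointed sets.
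\end{remark}

\section{Computing the map \texorpdfstring{$\T$}{T}}

Let $\C$ be a central tensor category, and let $A=\Inv(\Z_\Ks)$. The double braiding with $U\in A$ is a monoidal automorphism $m(U)$ of $\Id_{\Z_\Ks}$. Up to inversion, $m$ is the first map of Theorem \ref{thm:sequence} over $\Ks$. It is an isomorphism, since $\mathrm{Br}(\Ks)=0$. In particular, $|A|$ is prime to $p$.

Represent $a\in H^1(\K;A)$ by objects $U_\sigma\in\Z_\LL$. For $X\in\Z$, multiply the canonical descent datum ${}^\sigma X_\LL\to X_\LL$ by $m(U_\sigma)$, and call the descended object $F_a(X)$. By Galois descent, $a\mapsto F_a$ identifies $H^1(\K;A)$ with the kernel of $\aut_{br}(\Z)\to\aut_{br}(\Z_\Ks)$.

Inside $\Z\bt\V_0=\bigoplus_\sigma\Z_\LL\, e_\sigma$, the objects $U_\sigma e_\sigma$ span a monoidal subcategory $\mathcal U$. It has the form $\V_\omega$, and we set $\tau(a)=[\mathcal U]$. This is the class described in the introduction.

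\begin{theorem}\label{thm:formula}
We have $\T(F_a)=\tau(a)$. If $\C$ is admissible, then $\im\tau$ is a subgroup of finite index in $\im\T$.
\end{theorem}

\begin{proof}
The half-braidings make the product $\C\bt\Z\to\C$ monoidal. We obtain a monoidal functor
\[\Theta:\C\bt\mathcal U\subseteq\C\bt\Z\bt\V_0\longrightarrow\C\bt\V_0.\]
In degree $\sigma$ it is $-\otimes U_\sigma:\C_\LL\to\C_\LL$, so it is an equivalence. Let $\Theta_*$ be the induced autoequivalence of $\Z$. Since $\V_0\sim\Vec_\K$, Proposition \ref{prop:T} gives $\T(\Theta_*)=\tau(a)$.

An object of $\Z(\C\bt\V_0)$ is an object of $\Z_\LL$ together with half-braidings $h_\sigma$ past the $e_\sigma$. The inverses of the $h_\sigma$ form a descent datum. For $\Theta_*(X)$, the object is $X_\LL$, and the half-braiding past $U_\sigma e_\sigma$ is $c_{U_\sigma,X}^{-1}$ followed by the canonical isomorphism $\mathrm{can}:Xe_\sigma\to e_\sigma X$. By multiplicativity, it is also $c_{X,U_\sigma}$ followed by $h_\sigma$. Thus $h_\sigma=\mathrm{can}\circ m(U_\sigma)^{-1}$, which says that $\Theta_*\cong F_a$.

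Now let $\C$ be admissible. Then $\Z$ is 2-separable \cite[\S6]{Sa}. By Ocneanu rigidity, $\Z_\Kb$ has finitely many tensor autoequivalences up to isomorphism (\cite[Thm.~2.31 and \S9]{ENO1}; see also \cite{Et} for $p>0$). It remains to show that $\aut_{br}(\Z_\Ks)\to\aut_{br}(\Z_\Kb)$ is injective when $p>0$.

A monoidal isomorphism $F_\Kb\cong\Id$ differs from a natural isomorphism over $\Ks$ by scalars $\lambda_X$, indexed by the simple objects. These satisfy $\lambda_X\lambda_Y/\lambda_W\in\Ks$ whenever $W\subseteq X\otimes Y$. So they define a homomorphism from the universal grading group $\Upsilon$ of $\Z_\Kb$ to the $p$-group $\Kb^\times/\Ks^\times$. The category $\Rep(\Upsilon)$ is a full abelian subcategory of the semisimple category $\Z(\Z_\Kb)$, so $|\Upsilon|$ is prime to $p$. Hence every $\lambda_X$ lies in $\Ks$.
\end{proof}

For a finite gerbe $E$ with kernel $G$, let $\Rep(E)$ be the category of continuous semilinear representations of $E$ on finite dimensional $\Ks$-vector spaces. It is an admissible symmetric category, and a form of $\Rep(G)$.

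\begin{example}\label{eg:rank2}
Suppose that $G$ is abelian, and let $\beta\in Z^2(\Gamma;G)$ define $E$. Over $\Ks$, the category $\Rep(E)$ is that of $\widehat G$-graded vector spaces, where $\widehat G=\Hom(G,\Ks^\times)$. The group $\Gamma$ acts by strict monoidal functors, with coherence isomorphisms $\beta_{\sigma,\rho}\in G=\aut_\otimes(\Id)$. For $a\in Z^1(\Gamma;\widehat G)$, the associator of $\mathcal U$ is therefore $\langle\beta_{\sigma,\rho},\sigma\rho\, a_\nu\rangle^{\pm1}$. In other words,
\[\T(F_a)=\pm\,\beta\cup a.\]

Take $\K=\mathbb C(x,y,z)$, $G=\mu_2$, and $\beta=(x,y)$. Then $\Rep(E)$ has two simple objects, one of them quaternionic, like the category $\mathcal Q_-$ of \cite{Sa}. The image of $\T$ contains the symbol $(x,y,z-t)$ for every $t\in\mathbb C$. The field $\mathbb C((x))((y))((z-t))$ has $H^3=H^3(\widehat{\mathbb Z}^3;\mathbb Q/\mathbb Z)=\mathbb Q/\mathbb Z$. There this symbol becomes $1/2$, while $z-t'$ becomes a square for $t'\neq t$. The symbols are thus linearly independent over $\mathbb F_2$, and the cokernel of $\Phi$ is uncountable.
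\end{example}

\begin{definition}\label{def:SP}
Let $\cP$ be geometrically pointed and braided, and embed it in $\Z(\cP)$ using its braiding. Set
\[S(\cP):=\{\T_\cP(F):F\in\aut_{br}(\Z(\cP)),\ F(\cP)=\cP\}.\]
Thus $\omega\in S(\cP)$ when some Morita equivalence $\cP\bt\V_\omega\sim\cP$ preserves the subcategory $\cP$ of the center.
\end{definition}

\begin{lemma}\label{lem:SP}
Let $A$ be the group of $\cP_\Ks$. If $\C$ is central and there is a braided tensor functor $\cP\to\Z(\C)$, then
\[\tau\big(H^1(\K;A)\big)\subseteq S(\cP)\subseteq\im\T_\C.\]
\end{lemma}

\begin{proof}
The class $\tau(a)$ depends only on the monoidal category $\cP$. The autoequivalence $F_a$ of $\Z(\cP)$ is trivial over $\Ks$, so it preserves $\cP$. Theorem \ref{thm:formula} gives the first inclusion.

Suppose that $F(\cP)=\cP$ and $\T(F)=\omega$. Then $F$ also preserves the centralizer $\cP^{rev}$. Its restriction there is a braided autoequivalence $f$, and $f$ induces an autoequivalence of $\Z(\cP)$ lying in $\im\Phi$. After dividing by the latter, we may assume that $F$ is trivial on $\cP^{rev}$. A $\cP$-$(\cP\bt\V_\omega)$ bimodule inducing $F$ is then $\cP^{rev}$-central. It is thus an invertible 2-morphism between 1-morphisms $\Vec_\K\to\cP$ in the Morita 4-category of braided categories (\cite{BJS}, \cite[\S3]{Sa}). Whiskering it with $\C:\cP\to\Vec_\K$ gives $\C\sim\C\bt\V_\omega$.
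\end{proof}

\section{Gerbes and their bimodules}\label{sec:gerbes}

Let $E$ be a finite gerbe with kernel $G$, and let $\alpha\in H^3(E;\Ks^\times)$. For large $\LL$ we have $E=E_\LL\times_Q\Gamma$, where $E_\LL$ is an extension of $Q$ by $G$, and $\alpha$ comes from $Z^3(E_\LL;\LL^\times)$. Define $\C(E,\alpha)=\Vec_\LL^\alpha(E_\LL)$ in the same way as $\V_\omega$, with $E_\LL$ acting on scalars through $Q$. Replacing $\LL$ by a larger field $\LL'$ amounts to passing to bimodules over the algebra $\LL'$. This is the categorical inflation of \cite{SS}, and it preserves the Morita class.

We record three facts about these categories.
\begin{itemize}
\item The dual of $\C(E,0)$ with respect to the module $\Vec_\LL$ is $\Rep(E)$. Hence $\C(E,0)\sim\Rep(E)$.
\item The corner of $\C(E,\alpha)\bt\V_\omega$ at the diagonal idempotent of $\LL\otimes_\K\LL$ is $\C(E,\alpha+\omega)$. Hence these two categories are Morita equivalent.
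\item If $\C$ is geometrically pointed with group $G$, then $\C\bt\V_\omega=\C(G\rtimes\Gamma,\alpha+\omega)$ for a fixed cocycle $\alpha$ that is trivial on $\Gamma$.
\end{itemize}

The next lemma is a semilinear version of the description of bimodules over pointed categories due to Ostrik \cite{Os} and Davydov \cite{Da}.

\begin{lemma}\label{lem:bimodule}
Let $\M$ be an invertible $\C(E,\alpha)$-$\C(E,\alpha+\omega)$ bimodule. After enlarging $\LL$, there is a simple object $M$ with $\End(M)=\LL$ on which the two actions of $\LL$ agree. For any such $M$, the group
\[J=\{(g,h):g\triangleright M\cong M\triangleleft h\}\subseteq E_\LL\times_QE_\LL\]
surjects onto both factors. The groups $B_1=\{g:(g,1)\in J\}$ and $B_2=\{h:(1,h)\in J\}$ are abelian subgroups of $G$, normal in $E_\LL$.

If $\alpha=0$, then $\omega|_J=d\psi$ for a cochain $\psi$ such that $\psi(x,y)/\psi(y,x)$ is a perfect pairing between $B_1$ and $B_2$.
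\end{lemma}

\begin{proof}
The category $\M_\Kb$ is semisimple. After inflating to a large enough field, all simple objects of $\M$ therefore have endomorphism algebra $\LL$. The commutant of either action has a simple unit, so $E_\LL$ permutes the simple objects transitively from either side.

On a simple object, the two actions of $\LL$ differ by an element of $Q$. Acting by $g$ changes this element by the image of $g$. This gives $M$, and shows that $J$ lies in the fiber product. Transitivity gives the surjectivity of the projections, and hence the normality of the $B_i$.

As a left module, $\M$ is induced from the rank one module over $\Vec_\LL^\alpha(B_1)$ spanned by $M$. Its module autoequivalences fixing $M$ are thus classified by $\Hom(B_1,\LL^\times)$. By invertibility, they are exactly the functors $-\triangleleft h$ with $h\in B_2$. So $B_2\cong\Hom(B_1,\LL^\times)$, and symmetrically $B_1\cong\Hom(B_2,\LL^\times)$. Both groups are therefore abelian, and the commutator of the two actions on $M$ pairs them perfectly.

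Finally, choose isomorphisms $t_x:g\triangleright M\to M\triangleleft h$ for $x=(g,h)\in J$. The composite of $t_x$ and $t_y$ is $\psi(x,y)t_{xy}$ for some $\psi(x,y)\in\LL^\times$. When $\alpha=0$, the bimodule axioms give $d\psi=\omega^{\pm1}$, and the commutator above is that of $\psi$. Invert $\psi$ if necessary.
\end{proof}

The next argument is the one that splits the Weil representation of a group of odd order; compare \cite{EG}.

\begin{lemma}\label{lem:split}
Let $J$ be a finite gerbe with kernel $J_0$. Let $\psi\in C^2(J;\Ks^\times)$ be normalized, with $d\psi$ inflated from $\Gamma$. For commuting $x,y\in J_0$, put $c(x,y)=\psi(x,y)/\psi(y,x)$. Then $c$ is $J$-equivariant.

Suppose that $B_1,B_2\subseteq J_0$ are abelian of odd order, are normal in $J$, commute with each other, and are perfectly paired by $c$. Then $J\to J/B_1$ splits.
\end{lemma}

\begin{proof}
Give $\widetilde J=\Ks^\times\times J$ the product $(\lambda,x)(\mu,y)=(\lambda\,x(\mu)\psi(x,y),xy)$. Since $d\psi$ is normalized and inflated from $\Gamma$, this product is associative on every triple that has an entry in the preimage $\widetilde J_0$ of $J_0$. Hence the rule $\tilde xu=\kappa_x(u)\tilde x$ defines an action $\kappa$ of $J$ on the group $\widetilde J_0$. It extends both the Galois action on scalars and the conjugation action of $J_0$. Since $c$ is the commutator in $\widetilde J_0$, it is equivariant.

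On $B_2$, the bicharacter $c$ has a unique square root $c^{1/2}$ among bicharacters. Let $\Sigma$ be the set of sections $s:B_2\to\widetilde J_0$ that satisfy $s(h)s(h')=c^{1/2}(h,h')s(hh')$. The cocycle $\psi c^{-1/2}$ on $B_2$ is symmetric, and $\Ks^\times$ is $|B_2|$-divisible, so $\Sigma$ is nonempty. It is a torsor over $\Hom(B_2,\Ks^\times)$.

The group $J$ acts continuously on $\Sigma$, and $g\in B_1$ acts by translation by $c(g,-)$. So $B_1$ acts simply transitively, and the stabilizer of a point is a complement to $B_1$.
\end{proof}

\begin{proposition}\label{prop:gerbe}
If every abelian normal subgroup of $G$ has odd order, then $\im\T_{\Rep(E)}=S(E)$.
\end{proposition}

\begin{proof}
By \eqref{eq:stab}, the left side consists of those $\omega$ with $\C(E,0)\sim\C(E,\omega)$. If $\omega\in S(E)$, then these categories are even equivalent for large $\LL$.

Conversely, given a Morita equivalence, Lemma \ref{lem:bimodule} shows that $\omega$ vanishes on $J\times_Q\Gamma$. By Lemma \ref{lem:split}, the projection from this group to its quotient $E$ by $B_1$ has a section. So $\omega$ vanishes on $E$.
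\end{proof}

For an odd prime $r\ne p$, put $E^+=\mathbb F_r[E_\LL]\rtimes E$. This is a finite gerbe with kernel $G^+=\mathbb F_r[E_\LL]\rtimes G$.

\begin{corollary}\label{cor:gerbe}
Every abelian normal subgroup of $G^+$ is an $r$-group, and $\im\T_{\Rep(E^+)}=S(E)$.
\end{corollary}

\begin{proof}
The prime-to-$r$ part of such a subgroup is normal and meets $\mathbb F_r[E_\LL]$ trivially, so it centralizes $\mathbb F_r[E_\LL]$. Since $G$ acts faithfully, this part is trivial. There are maps $E\to E^+\to E$ over $\Gamma$, so $S(E^+)=S(E)$. Now apply Proposition \ref{prop:gerbe}.
\end{proof}

Let $\cP$ be geometrically pointed and braided, with group $A$ of odd order. Its double braiding is $b^2$ for a unique symmetric, equivariant bicharacter $b$ on $A$. Dividing the braiding by $b$ makes $\cP$ symmetric, and since $|A|$ is odd it then has a symmetric fiber functor over $\Ks$. The semilinear tensor automorphisms of that functor form a finite gerbe $E_\cP$ with kernel $\widehat A$. We have $\cP\simeq\Rep(E_\cP)$ as monoidal categories.

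\begin{proposition}\label{prop:odd}
If $|A|$ is odd, then $S(\cP)=\im\T_\cP=S(E_\cP)$.
\end{proposition}

\begin{proof}
Proposition \ref{prop:gerbe} gives $S(\cP)\subseteq\im\T_\cP=S(E_\cP)$. Conversely, let $\omega\in S(E_\cP)$. Each Galois submodule $A_0\subseteq A$ corresponds to a subcategory $\cP_0=\Rep(E)$, where $E$ is a quotient of $E_\cP$ with kernel $G=\widehat{A_0}$. Choose $A_0$ minimal such that $\omega\in S(E)$, and write $\omega|_E=d\psi$. View the commutator of $\psi$ and the restriction of $b$ as equivariant maps $c:G\to A_0$ and $b:A_0\to G$.

We claim that $v=bc$ is nilpotent. Write $G=G_0\oplus G_1$, with $v$ nilpotent on $G_0$ and invertible on $G_1$. Since $c$ is alternating and $b$ is symmetric, $v$ is skew-adjoint for $c$. So $G_0$ and $G_1$ are orthogonal. As $\ker c\subseteq G_0$, the form $c$ is nondegenerate on $G_1$. Lemma \ref{lem:split}, with $B_1=B_2=G_1$, shows that $\omega\in S(E/G_1)$. By minimality, $G_1=0$.

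The cochain $\psi$ gives a tensor functor $\C(E,0)\simeq\C(E,\omega)\to\V_\omega$. Form the $\cP$-$\V_\omega$ bimodule
\[\M=\cP\bt_{\cP_0}\Fun_{\C(E,0)}(\Vec_\LL,\V_\omega).\]
The braiding of $\cP$ turns it into a $\cP$-$(\cP\bt\V_\omega)$ bimodule. If this bimodule is invertible, then the equivalence it induces is trivial on $\cP$ or on $\cP^{rev}$. In either case it preserves $\cP$, and so $\omega\in S(\cP)$.

We check invertibility over $\Kb$, after trivializing $\V_\omega$, by the criterion of \cite[\S5]{DN}. The functor category becomes the category of projective representations of $G$ with commutator $c^{\pm1}$. So $\M$ becomes the category of modules in $\cP_\Kb$ over $\Lambda=\End(Y)$, for an irreducible such representation $Y$. We have $\Lambda=\bigoplus_{x\in c(G)}U_x$, where $U_{c(g)}$ is spanned by the action of $g^{\pm1}$.

The right action is a tensor functor from $\cP_\Kb$ to $\Lambda$-bimodules. It sends $U_x$ to the unit only if $U_x$ is a summand of $\Lambda$ that is central with respect to the braiding. That condition reads $(1\pm cb)x=0$, which forces $x=0$ because $cb$ is nilpotent. The functor is therefore fully faithful. Its source and target have the same Frobenius-Perron dimension, so it is an equivalence.
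\end{proof}

\section{Adding one class at a time}\label{sec:one}

Eilenberg and Mac Lane \cite{EM} realized degree three classes as obstructions to group extensions. We need a finite version of their theorem that kills one class and nothing else.

\begin{lemma}\label{lem:kill}
Let $E$ be a finite gerbe, and let $\omega\in H^3(E;\Ks^\times)$ have order $n$ prime to $p$. Let $r\neq p$ be a prime not dividing $n$. There is a surjection of finite gerbes $E'\to E$, whose kernel is generated by elements of $r$-power order, such that
\[\ker\big(H^3(E;\Ks^\times)\to H^3(E';\Ks^\times)\big)=\langle\omega\rangle.\]
\end{lemma}

\begin{proof}
\emph{An auxiliary group.} Let $N=\langle x,y\rangle$ be the Heisenberg group over $\mathbb Z/n$, and let $z=[x,y]$. Let $\Pi_0$ be the normal closure of $\mathbb Z/r$ in $N\wr\mathbb Z/r$. It contains $(x,x^{-1},1,\dots,1)$, and hence the commutator $(z,1,\dots,1)$ of this element with $(y,1,\dots,1)$. So it contains the central element $(z,\dots,z)$ of order $n$.

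The group $\Pi_0$ is generated by elements of order $r$, so $H_1(\Pi_0)$ is an $r$-group. Its Sylow $r$-subgroup is cyclic, so $Y=H_2(\Pi_0)$ has order prime to $r$. Let $\Pi\to\Pi_0$ be a Schur cover, with kernel $Y$. Then $H_1(\Pi)=H_1(\Pi_0)$, and Ganea's exact sequence \cite{Ga}
\[Y\otimes H_1(\Pi)\to H_2(\Pi)\to H_2(\Pi_0)\xrightarrow{\ \cong\ }Y\]
gives $H_2(\Pi)=0$.

Since $\Hom(\Pi,Y)=0$, central elements of $\Pi_0$ lift to central elements of $\Pi$. We may therefore fix a central subgroup $\mathbb Z/n\subseteq\Pi$. The quotient of $\Pi$ by the subgroup generated by its $r$-elements is a quotient of $Y$. It is thus also a quotient of $H_1(\Pi)$, so it is trivial. Every prime dividing $|\Pi|$ divides $nr$.

\emph{The extension.} By Kummer theory, $\omega$ lifts to $H^3(\Delta;\mu_n)$ for some finite quotient $\Delta$ of $E$. Embed $\mu_n$ in the coinduced module $I=\mathrm{Map}(\Delta,\mathbb Z/n)$. The lift is then $\delta\beta$ for some $\beta\in H^2(\Delta;I/\mu_n)$. Let $E_1$ be the extension of $E$ by $I/\mu_n$ with class $\beta$.

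The group $\widetilde G=\mathrm{Map}(\Delta,\Pi)$ contains $I$ in its center, and $E_1$ acts on it through $\Delta$. Set
\[G'=\widetilde G/\mu_n,\qquad E'=(G'\rtimes E_1)/\{(u,u^{-1}):u\in I/\mu_n\}.\]
Then $E'$ is an extension of $E$ by $G'$, and it contains $E_1$. The crossed modules $I\to E_1$ and $\widetilde G\to E'$ both have kernel $\mu_n$ and cokernel $E$. The first has class $\delta\beta$ and maps to the second, so the second has the same class. The class of a crossed module $\widetilde G\to E'$ vanishes on $E'$. Hence $\omega$ vanishes on $E'$.

\emph{The upper bound.} The kernel of inflation to $E'$ lies in the kernel of inflation to $E_1$. The latter has no $r$-torsion, since $|I/\mu_n|$ is prime to $r$. We may therefore invert $r$ in all coefficients. Then $H_1(\widetilde G)=H_2(\widetilde G)=0$ by the K\"unneth formula, and the five-term sequence gives $H_1(G')=0$ and $H_2(G')\cong\mu_n$. So $H^1(G';\Ks^\times)=0$, and $H^2(G';\Ks^\times)$ has order $n$.

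By the Hochschild-Serre spectral sequence, the kernel of inflation is now the image of $d_3$ on $H^2(G';\Ks^\times)^E$. It has order at most $n$ and contains $\omega$, so it equals $\langle\omega\rangle$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $\C$ and $\C'$ be admissible, with centers $\Z$ and $\Z'$, and suppose that $\Z'_\Kb\simeq\Z(\Vec_\Kb(G))$. Assume that all nontrivial quotients and all nontrivial central subgroups of $G$ have order greater than $d=\FPdim\Z_\Kb$. Then every braided autoequivalence $F$ of $\Z\bt\Z'$ has the form $F_1\bt F_2$, and $\T(F)=\T(F_1)+\T(F_2)$.
\end{lemma}

\begin{proof}
We first work over $\Kb$. Let $\mathcal S\subseteq\Z'$ be a fusion subcategory of dimension at most $d$. Its intersection with $\Rep(G)$ is the representation category of a quotient of $G$, so it is trivial. For a simple $X\in\mathcal S$, the object $X\otimes X^*$ contains the permutation representation on the conjugacy class supporting $X$. That class is therefore a single central element. The powers of $X$ show that this element has order at most $d$, so it is the identity. Thus $X\in\Rep(G)$, and $\mathcal S$ is trivial.

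For simple $X\in\Z$, write $F(X\bt\mathbf 1)=X_1\bt X_2$. The objects $X_2$ span a fusion subcategory of $\Z'$ of dimension at most $d$, so they are all trivial. Hence $F$ preserves $\Z$, and also its centralizer $\Z'$. The same then holds over $\K$, so $F\cong F_1\bt F_2$. The formula for $\T(F)$ follows by tensoring the bimodules of Proposition \ref{prop:T}.
\end{proof}

\begin{proposition}\label{prop:enlarge}
Let $S\subseteq S'\subseteq H^3(\K)$ be subgroups, with $S'/S$ finite. If $S$ has the form $S(E)$, then so does $S'$. If $S$ has the form $\im\T_\C$ with $\C$ admissible, then so does $S'$.
\end{proposition}

\begin{proof}
By induction, we may assume that $S'=S+\langle\omega\rangle$. For the first claim, apply Lemma \ref{lem:kill} to $\omega|_E$.

For the second, apply Lemma \ref{lem:kill} to $\omega$ and the gerbe $\Gamma$, using a large odd prime $r>\FPdim\Z_\Kb$. This gives $E'$ with $S(E')=\langle\omega\rangle$. By Corollary \ref{cor:gerbe}, the category $\C'=\Rep(E'^+)$ has $\im\T_{\C'}=\langle\omega\rangle$. The kernel of $E'^+$ is generated by $r$-elements, and its center is an $r$-group. So Lemma \ref{lem:product} applies, and $\im\T_{\C\bt\C'}=S+\langle\omega\rangle$.
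\end{proof}

\section{The image of \texorpdfstring{$\T$}{T}}\label{sec:image}

It remains to realize $S(\cP)$ when $\cP$ has even order. The category $\cP$ itself may not work, because autoequivalences of $\Z(\cP)$ can move $\cP$. We embed $\cP$ in a larger category that leaves them no room to do so. For a finite $\Gamma$-group $W$, let $\Vec_W$ denote the $\K$-form of $\Vec_\Ks(W)$ defined by the action.

\begin{lemma}\label{lem:embed}
Let $\cP$ be geometrically pointed and braided, with group $A$. There is a geometrically pointed category $\C_1\supseteq\cP$, with solvable group $G_1$, such that $A\subseteq[G_1,G_1]$ and the inclusion lifts to a braided functor $\cP\to\Z(\C_1)$.
\end{lemma}

\begin{proof}
We first construct a tensor functor $u:\Vec_W\to\cP$ that induces a surjection $W\to A$, with $W$ solvable of order prime to $p$. Write $\cP\bt\V_0=\C(A\rtimes\Gamma,\alpha)$. Since $\alpha$ is trivial on $\Gamma$, its class is killed by $n=|A|$, so it lifts to $H^3(A\rtimes Q;\mu_n)$. After subtracting the inflation of its restriction to $Q$, we may assume that the lift vanishes on $Q$.

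As in Lemma \ref{lem:kill}, the lift is $\delta\beta$ for some $\beta\in H^2(A\rtimes Q;I/\mu_n)$, with $I$ coinduced. We have $\beta|_Q=0$, because $H^2(Q;I)=0$. The extension of $A\rtimes\Gamma$ defined by $\beta$ therefore has the form $W\rtimes\Gamma$, where $W$ is an extension of $A$ by $I/\mu_n$. On this group $\beta$ vanishes, so $\alpha=d\psi$. Dividing $\psi$ by the inflation of the cocycle $\psi|_\Gamma$, we may assume that $\psi|_\Gamma=1$. Then $\psi$ defines a tensor functor $\Vec_W\bt\V_0\to\cP\bt\V_0$ that is the identity on $\V_0$. Passing to relative centers over $\V_0$ gives $u$.

Let $\D=\cP\bt\Vec_W$, with $\cP\to\Z(\D)$ given by the braiding. Define a tensor autoequivalence of $\D$ over $\K$ by
\[\theta(X\bt w)=(X\otimes u(w))\bt w,\]
with tensorator built from $c_{X,u(w)}^{-1}$ and the tensorator of $u$. It is the identity on $\cP$. This choice of tensorator makes it preserve the half-braidings of the objects of $\cP$.

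Consider the 2-group of autoequivalences of $\D$ that are trivialized on $\cP$ compatibly with the half-braidings. Its $\pi_1$ lies in $\widehat W$. The elements of its $\pi_0$ that act trivially on $A\times W$ form a group filtered by subquotients of $H^2(A\times W;\Ks^\times)$, of $\widehat A$, and of $H^1(\K;\widehat W)$. All three are killed by $|A||W|$, and $\theta^{|A|}$ is such an element. So $\theta$ has finite order $\ell$ prime to $p$. The obstruction to a coherent action of $\mathbb Z/\ell$ lies in $H^3(\mathbb Z/\ell;\pi_1)$, and it vanishes after inflation to $\mathbb Z/N$ with $N=\ell|W|$.

Set $\C_1=\D\rtimes\mathbb Z/N$. The objects of $\cP$ are equivariant objects of $\Z(\D)$, which gives the braided functor $\cP\to\Z(\C_1)$. The group $G_1=(A\times W)\rtimes\mathbb Z/N$ is solvable, and the commutator of $\theta$ with $w\in W$ is the image of $w$ in $A$.
\end{proof}

\begin{proposition}\label{prop:realize}
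For every geometrically pointed braided category $\cP$, there is an admissible $\C$ with $\im\T_\C=S(\cP)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:odd}, we may assume that $|A|$ is even, so $p\ne2$. Choose a nonabelian simple group $R$ whose order is prime to $p$ and greater than $|A|^2$. For $p=3$ take a large Suzuki group, and for $p\geq5$ take $\mathrm{PSL}_2(q)$ with $q\equiv2\pmod p$ a large prime.

\emph{The category.} Take $\C_1$ and $G_1$ from Lemma \ref{lem:embed}, and note that $A$ is central in $G_1$. Put $\Xi=G_1/A$ and $G=R^\Xi\rtimes G_1$, where $G_1\rtimes\Gamma$ permutes the factors of $R^\Xi$. The centralizer of $R^\Xi$ in $G$ is $A$. Hence $A$ is the center of $G$, and it contains every abelian normal subgroup of $G$.

Let $\C\subseteq\C_1\bt\Vec_G$ be the subcategory supported on the graph of $G\to G_1$. It is geometrically pointed with group $G$. The rule $U_x\mapsto U_x\bt x$ defines a braided functor $\cP\to\Z(\C)$, so $S(\cP)\subseteq\im\T_\C$ by Lemma \ref{lem:SP}. The subgroup $G_0=A\times R^\Xi$ lies in $[G,G]$, and it supports the subcategory $\C_0=\cP\bt\Vec_{R^\Xi}$.

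\emph{Restricting a bimodule.} Let $\omega\in\im\T_\C$, and choose an invertible $(\C\bt\V_0)$-$(\C\bt\V_\omega)$ bimodule $\M$. Apply Lemma \ref{lem:bimodule} with $E_\LL=G\rtimes Q$. Then $B_1,B_2\subseteq A$, and $J$ defines an isomorphism $\phi:E_\LL/B_1\to E_\LL/B_2$ over $Q$.

Since $G_1$ is solvable, $R^\Xi$ is the last term of the derived series of $G/B_i$. So $\phi$ permutes the simple factors of $R^\Xi$. Replacing $M$ by $M\triangleleft g$ with $g\in G$ conjugates $\phi$, and $G$ is transitive on $\Xi$. We may thus assume that $\phi$ preserves the factor indexed by $1\in\Xi$. The normalizer of this factor is $E_0=G_0\rtimes Q$, so $\phi(E_0/B_1)=E_0/B_2$.

The orbits $E_0\triangleright M$ and $M\triangleleft E_0$ therefore coincide. They span a $(\C_0\bt\V_0)$-$(\C_0\bt\V_\omega)$ bimodule $\M_0$. As a left module, $\M$ is induced from $\M_0$. Hence the left module endofunctors of $\M_0$ are those of $\M$ that preserve $\M_0$, namely the sums of the functors $-\triangleleft h$ with $h\in E_0$. So $\M_0$ is invertible, and $F_0=\Phi(\M_0)$ satisfies $\T_{\C_0}(F_0)=\omega$.

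\emph{Conclusion.} Lemma \ref{lem:product} gives $F_0\cong F_1\bt F_2$, with $F_1\in\aut_{br}(\Z(\cP))$. By Proposition \ref{prop:gerbe}, we have $\T(F_2)\in S(R^\Xi\rtimes\Gamma)=0$. Thus $\omega=\T_\cP(F_1)$.

It remains to check that $F_1(\cP)=\cP$, and we do so over $\Kb$. An invertible object of $\Z(\C)$ lies over a central element of $G$. It therefore has the form $U'\otimes\chi$, with $U'\in\cP$ and $\chi$ a character of $G$. So for each simple $U\in\cP$ there is an isomorphism of bimodule endofunctors of $\M$,
\[(U'\otimes\chi)\triangleright-\;\cong\;-\triangleleft U.\]
Restrict it to $\M_0$. The character $\chi$ is trivial on $G_0\subseteq[G,G]$, so $F_0(U)\cong U'$. Hence $F_1(\cP)=\cP$, and $\omega\in S(\cP)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\K$ be any field, and consider the following conditions on a subgroup $S\subseteq H^3(\K)$.
\begin{enumerate}
\item $S=\im\T_\C$ for some admissible $\C$.
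\item $S$ contains $S(\cP)$ with finite index, for some geometrically pointed braided category $\cP$.
\item $S=S(E)$ for some finite gerbe $E$.
\end{enumerate}
Then $(3)\Rightarrow(1)\Leftrightarrow(2)$. If $S$ has no $2$-torsion, then all three conditions are equivalent. Every finite subgroup satisfies all three.
\end{theorem}

\begin{proof}
Corollary \ref{cor:gerbe} gives $(3)\Rightarrow(1)$, with $\C$ symmetric. Propositions \ref{prop:realize} and \ref{prop:enlarge} give $(2)\Rightarrow(1)$.

Assume (1). Let $\cP\subseteq\Z$ consist of the objects that become sums of invertible objects over $\Ks$. It is geometrically pointed with group $A=\Inv(\Z_\Ks)$. By Lemma \ref{lem:SP} we have $\im\tau\subseteq S(\cP)\subseteq S$, and by Theorem \ref{thm:formula} the index is finite. This proves (2).

Suppose in addition that $S$ has no $2$-torsion. Write $A=A_2\oplus A'$, with $A_2$ a $2$-group and $|A'|$ odd, and let $\cP'\subseteq\cP$ correspond to $A'$. The homomorphism $\tau$ vanishes on $H^1(\K;A_2)$. So $S(\cP')$ already has finite index in $S$, and Propositions \ref{prop:odd} and \ref{prop:enlarge} give (3).

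Finally, a finite subgroup contains $S(\Gamma)=0$ with finite index. It satisfies (3) by Proposition \ref{prop:enlarge}.
\end{proof}

In characteristic $2$, the group $H^3(\K)$ has no $2$-torsion, so the three conditions are always equivalent. Theorem \ref{thm:main} does not settle the following two points.

\begin{question}
If $\cP$ has even order, must $S(\cP)$ have the form $S(E)$?
\end{question}

\begin{question}
For a tensor category that is not semisimple, the group $\aut_{br}(\Z_\Kb)$ can be infinite. Do such categories produce further subgroups of $H^3(\K)$?
\end{question}

\end{document}
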